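# TIME REVERSAL AND THE ATTRACTION TIME OF STRONGLY REINFORCED WALKS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Cotar and Limic on the attraction time of a strongly edge-reinforced random walk. It covers the two-edge asymptotics for general nondecreasing weights and their extension to finite graphs. In particular, for the weight $w(n)=n^\rho$, $\rho>1$, the mean attraction time is infinite exactly when $\rho\le(3+\sqrt5)/2$. Running the walk backward gives the law of the edge counts, up to constant factors, on every finite graph. The tail of the attraction time is then comparable to a single sum of minima, and almost sure attraction follows as a consequence.

**1. Introduction.** Let $\mathcal G$ be a finite connected graph with $N\ge2$ edges and maximal degree $D$. Parallel edges are allowed, but loops are not. Fix a vertex $v_0$, integers $\ell_0^e\ge0$ indexed by the edges, and a *weight function* $w:\{0,1,\dots\}\to(0,\infty)$.

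The *edge-reinforced random walk* $(I_k)$ starts from $v_0$ at time $t_0:=\sum_e\ell_0^e$. The *count* $X_k^e$ is $\ell_0^e$ plus the number of crossings of $e$ completed by time $k$, so that $\sum_eX_k^e=k$. At time $k$, the walk picks an edge $e$ incident to $I_k$ with probability proportional to $w(X_k^e)$ and crosses it. The *time of attraction* is
$$T:=\inf\{k\ge t_0:\text{ all steps from time }k\text{ on use the same edge}\}.$$

Our standing assumptions are
$$\sum_n\frac1{w(n)}<\infty,\tag{A0}$$
$$w\text{ is nondecreasing}.\tag{A1}$$
On general graphs we also assume, as in [1], that for some $B<\infty$,
$$\sum_{i+j=k}\frac1{w(i)w(j)}\le\frac B{w(k)},\qquad k\ge0.\tag{A2}$$
Here and below, $i$ and $j$ are nonnegative integers. The term $i=1$ shows that $w(n+1)/w(n)$ is bounded under (A2).

That $T$ is almost surely finite was proved by Sellke [8] for bipartite graphs, by Limic [5] for power weights, and by Limic and Tarrès [6] for a class containing all weights that satisfy (A0)–(A1). Building on this, Cotar and Limic [1] estimated the law of $T$. Cotar and Thacker [2] later used an inequality from [1] to prove attraction under (A0) alone. The two-edge walk is a nonlinear Pólya urn, and finer results for such urns appear in [3, 7, 9].

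There are two graphs with two edges. For initial counts $a,b$, write $P^{a,b}$ for the law of the walk on two parallel edges, and $\bar P^{a,b}$ for its law on the three-vertex path, started in the middle. In general, put $d=1$ if $\mathcal G$ has two vertices and $d=2$ otherwise. Define
$$r(j):=\sum_{n\ge j}\frac1{w(n)},\qquad q(i,j):=\prod_{n\ge0}\frac{w(j+dn)}{w(j+dn)+w(i)},$$
$$\Phi(k):=\sum_{i+j=k}\frac{q(i,j)}{w(j)},\qquad \Psi(k):=\sum_{i+j=k}\min\Big\{r(i),\frac1{w(j)}\Big\}.$$

DEFINITION 1. The relation $a_k\asymp b_k$ means that $cb_k\le a_k\le Cb_k$ for all large $k$. The constants $c,C\in(0,\infty)$ may depend on $\mathcal G$, $w$ and the initial data, and may change from line to line.

THEOREM 2. *Assume* (A0) *and* (A1).

(a) *Let $P=P^{a,b}$, or let $P=\bar P^{a,b}$ with either $a+b$ odd or $w(n+1)/w(n)$ bounded. Then, along $k\equiv a+b\pmod d$,*
$$P(T=k)\asymp\Phi(k),\qquad P(T\ge k)\asymp\Psi(k).$$

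(b) *If* (A2) *holds, then, for every $\mathcal G$ and all initial data,*
$$P(T=k)\le C\Phi(k),\qquad P(T\ge k)\asymp\Psi(k).$$
*Moreover, $P(T=k)\asymp\Phi(k)$ along a residue class modulo $d$.*

(c) *Let $w(n)=n^\rho$ for $n\ge1$, where $\rho>1$, and put $\rho'=(\rho-1)/\rho$. Then* (A2) *holds, $\Phi(k)\asymp k^{-(\rho-\rho')}$ and, on every $\mathcal G$,*
$$P(T>k)\asymp k^{-(\rho-\rho'-1)}.$$
*In particular, $E(T)=\infty$ if and only if $\rho\le1+\frac{1+\sqrt5}2$.*

The residue classes are needed because $T\equiv a+b\pmod 2$ under $\bar P^{a,b}$. The event $\{T\ge k\}$ includes $\{T=\infty\}$, and $\Psi(k)\to0$ by dominated convergence. Thus the theorem also shows that $T<\infty$ almost surely.

Part (a), rewritten by means of Lemma 5, gives Theorem 9 of [1] and its analogue for $\bar P^{a,b}$. Parts (a) and (b) give the comparison with two-edge laws in Corollary 22 of [1]. Part (c) gives Theorem 10(a) of [1] and the threshold on finite graphs. The extensions to infinite graphs in [1] are not treated here.

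The simplification has two sources. First, one identity for reversed paths (Proposition 3) replaces the separate inductive estimates in Propositions 2, 3, 19 and Theorem 4 of [1]. It gives the lower bound on every finite graph along with the upper bound. Second, we compute $P(T\ge k)$ directly from the state at time $k$. The tail exponent and the threshold therefore need neither the attraction theorem of [6] nor the asymptotics of $P(T=k)$. Their proof consists of Sections 2 and 4 alone.

Several ingredients are borrowed. The upper bound in Proposition 3 is essentially Proposition 19 of [1]. The decomposition of $\{T=k\}$ by the last step, the use of (A2), the comparison in Lemma 5 and the splitting of the sum in Lemma 6 also come from [1]. Time reversal of an urn was used by Kingman and Volkov [4], and rearranging excursions is a classical device for Euler trails.

Section 2 contains the reversal argument and a lemma on sums. Section 3 treats two edges and evaluates $\Phi$ for all the examples of [1]. Section 4 treats finite graphs.

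## 2. Preliminary estimates.

2.1. *The backward walk.* A *state* $s=(x,v)$ consists of a vector of counts and a vertex. The initial state is $s_0=(\ell_0,v_0)$. Put
$$\sigma(s):=\sum_{e\ni v}w(x^e),\qquad \mu(s):=\frac{\sigma(s)}{\prod_e w(x^e)}.$$
For $k>t_0$, let $H_k(x,v,e)$ be the event that $X_k=x$, $I_k=v$ and the step ending at time $k$ crosses $e$. Call this event *possible* if some path realizes it.

PROPOSITION 3. *Assume* (A0). *There is a $c>0$ such that every possible event satisfies*
$$\frac c{\mu(s_0)}\prod_{g\ne e}\frac1{w(x^g)}\le P(H_k(x,v,e))\le\frac1{\mu(s_0)}\prod_{g\ne e}\frac1{w(x^g)}.$$

PROOF. All paths start from $v_0$. Let $s=(x,v)$ be a reachable state. Call an edge *admissible* for $s$ if it is the last edge of some path leading to $s$, and let $\sigma^*(s)$ be the sum of $w(x^e)$ over the admissible edges.

Every edge $e\ni v$ with $x^e\ge\ell_0^e+2$ is admissible. Indeed, cut a path leading to $s$ at its visits to $v$. The initial piece crosses $e$ at most once, so one of the excursions from $v$ begins or ends with $e$. Reverse this excursion if necessary, and move it to the end of the path. The counts do not change. Consequently,
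$$0\le\sigma(s)-\sigma^*(s)\le K:=\sum_e\big(w(\ell_0^e)+w(\ell_0^e+1)\big).\tag1$$

At state $s$, the *backward walk* picks an admissible edge $e$ with probability $w(x^e)/\sigma^*(s)$, crosses it and lowers its count by one. It stays among reachable states, so it arrives at $s_0$ after $n=\sum_ex^e-t_0$ steps. Its trajectories are exactly the reversals of the paths leading to $s$.

Let $\gamma$ be such a path, with edges $e_m$ and states $s_m=(x_m,v_m)$. Its forward and backward probabilities are
$$P(\gamma)=\prod_{m=1}^n\frac{w(x_{m-1}^{e_m})}{\sigma(s_{m-1})},\qquad Q(\gamma)=\prod_{m=1}^n\frac{w(x_m^{e_m})}{\sigma^*(s_m)}.$$
The ratio of the numerators telescopes edge by edge, and hence
$$P(\gamma)=\frac{\mu(s)}{\mu(s_0)}\,Q(\gamma)\prod_{m=1}^n\frac{\sigma^*(s_m)}{\sigma(s_m)}.\tag2$$
The pairs $(e_m,x_m^{e_m})$ are distinct. So, by (1),
$$1\ge\prod_{m=1}^n\frac{\sigma^*(s_m)}{\sigma(s_m)}\ge\prod_{m=1}^n\Big(1+\frac K{w(x_m^{e_m})}\Big)^{-1}\ge e^{-KNr(0)}=:c.$$
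Since $\sum_\gamma Q(\gamma)=1$, summing (2) shows that the probability of visiting $s$ lies between $c\mu(s)/\mu(s_0)$ and $\mu(s)/\mu(s_0)$.

Finally, $H_k(x,v,e)$ determines the state $s'$ at time $k-1$. The step from $s'$ across $e$ has probability $w(x^e-1)/\sigma(s')$, and multiplying this by $\mu(s')$ gives $\prod_{g\ne e}1/w(x^g)$. □

2.2. *Two sums.* Use $1+\sum z_n\le\prod(1+z_n)\le e^{\sum z_n}$ for $z_n\ge0$, and note that $r(j)/2\le\sum_n1/w(j+dn)\le r(j)$ by (A1). This gives
$$e^{-w(i)r(j)}\le q(i,j)\le\frac1{1+w(i)r(j)/2}.\tag3$$
Thus $p(i,j):=1-q(j,i)$ lies between $\frac13\min\{1,w(j)r(i)\}$ and $\min\{1,w(j)r(i)\}$, and
$$\Psi(k)\asymp\sum_{i+j=k}\frac{p(i,j)}{w(j)}.\tag4$$
Both $p$ and $q$ take values in $(0,1)$, are nonincreasing in $i$ and are nondecreasing in $j$.

LEMMA 4. *Let $F$ be $p$ or $q$, and fix an integer $A\ge0$. Restricting $\sum_{i+j=k}F(i,j)/w(j)$ to $i,j\ge A$ does not change its order of magnitude. If $w(n+1)/w(n)$ is bounded, then one may also prescribe the parity of $j$.*

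PROOF. Put $h_j=F(k-j,j)/w(j)$. For $j<A$, we have $h_j\le h_Aw(A)/w(0)$. For $j>k-A$, we have $h_j\le1/w(k-A)\le h_{k-A}/F(A,0)$. This proves the first claim. For the second, restrict to $i,j\ge A+1$ and apply $h_j\le h_{j+1}w(j+1)/w(j)$ to the terms of the wrong parity. □

## 3. Two-edge case.

3.1. *Time of attraction.* On two edges, $q$ and $p$ are exactly the conditional probabilities that we need.

PROOF OF THEOREM 2(a). Let $k>a+b$ and $k\equiv a+b\pmod d$. If $d=2$, the walk is at the middle vertex at time $k$. Specify the edge $e$ just crossed and its count $i$, so that the other edge has count $j=k-i$. By Proposition 3, this event has probability of order $1/w(j)$ whenever it is possible.

Given this event, the walk uses only the other edge from now on with probability $q(i,j)$, and only $e$ with probability $q(j,i)$. The conditional probabilities of $\{T=k\}$ and $\{T\ge k\}$ are therefore $q(i,j)$ and $p(i,j)$.

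It remains to see which pairs with $i,j>a+b$ are possible. If $d=1$, they all are. If $d=2$, the only constraint is $i\equiv\ell_0^e\pmod2$. For odd $a+b$, one of the two choices of $e$ meets it. For even $a+b$, it prescribes the parity of $j$. In each case, Lemma 4 and (4) finish the proof. □

To put the result in the form used in [1], we need the identities
$$\frac{q(i,j)}{w(j)}=\frac{q(i,j+d)}{w(i)+w(j)}=\frac{q(i,j+d)-q(i,j)}{w(i)},\tag5$$
which follow by separating the first factor of $q(i,j)$.

LEMMA 5. *Restricting $\Phi(k)$ to $d<i\le j+d$ does not change its order of magnitude. Equivalently,*
$$\Phi(k+d)\asymp\sum_{1\le\ell\le k/2}\frac{q(\ell+d,k-\ell)}{w(k-\ell)}.\tag6$$

PROOF. By Lemma 4, we may assume that $i,j>d$. If $i>j+d$, then $q(i,j+d)\le q(j+d,i)$ and $w(j+d)+w(i-d)\le2w(i)$. By the first identity in (5), the term $(i,j)$ is then at most twice the term $(j+d,i-d)$, which lies in the stated range. □

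REMARK. In the notation of [1], the numerator in (6) is $W_{k+1}(\ell+1)$ for $d=1$ and $\overline W_{k+2}(\ell+2)$ for $d=2$. We have thus proved formula (21) of [1] and its analogue for $\bar P^{a,b}$. Summing over $k\ge n$ gives formula (22) of [1] for $P(T>n)$. The sum there is printed as starting at $n+1$. This is equivalent when $w(n+1)/w(n)$ is bounded, but in general it should start at $n$.

3.2. *Examples.* All the examples of [1] follow from one lemma.

LEMMA 6. *Let $L=L_k\to\infty$ be integers with $L\le k/2$ and $w(L)r(k-L)\asymp1$.*

(i) *If $w(2n)\asymp w(n)$ and $w(n)/n$ is eventually nondecreasing, then $\Phi(k)\asymp L/w(k)$.*

(ii) *If $r(k)=o(r(k-L))$, then $\Phi(k)\asymp r(k-L)$.*

PROOF. For $i\le L$, (3) gives $c\le q(i,k-i)\le1$. These terms contribute an amount of order $\sum_{j=k-L}^k1/w(j)$, which is the claimed order in both cases. It remains to bound the terms with $i>L$.

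(i) By Lemma 5, we need only consider $i\le j+d$, where $w(j)\asymp w(k)$. We have $r(k)\ge\sum_{n\ge k-L}1/w(2n)\ge c/w(L)$. Since $1+z\ge e^{z/2}$ on $[0,1]$,
$$q(i,j)\le q(i,k)\le e^{-w(i)r(k)/4}\le e^{-ci/L}.$$
These terms therefore sum to $O(L/w(k))$.

(ii) Replace $q(i,j)$ by the larger $q(L,j)$. By (5), the resulting sum telescopes and is at most $d/w(L)\asymp r(k-L)$. □

THEOREM 7. *Assume* (A1), *and let $w(n)$ be given for large $n$ by one of the following formulas.*

(a) *If $w(n)=n^\rho\log^\alpha n$, with $\rho>1$ and $\alpha\ge0$, then $\Phi(k)\asymp k^{\rho'-\rho}\log^{-\alpha}k$.*

(b) *If $w(n)=ne^{\log^\alpha n}$, with $0<\alpha<1$, then, writing $u=\log^\alpha k$,*
$$\Phi(k)=\frac{\exp\{-u^\alpha+\alpha u^{2\alpha-1}+O(1+u^{3\alpha-2})\}}{k\log^{1-\alpha}k}.$$

(c) *If $w(n)=e^{n^\epsilon}$, with $0<\epsilon<1$, then*
$$\Phi(k)\asymp k^{1-\epsilon}e^{-(k-k^*)^\epsilon},\qquad k^*:=\frac k2-\frac{1-\epsilon}{\epsilon2^{2-\epsilon}}k^{1-\epsilon}\log k.$$

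(d) *If $w(n)=e^{\alpha n}$, with $\alpha>0$, then $\Phi(k)\asymp e^{-\alpha k/2}$.*

PROOF. In each case, the order of $r$ is found by comparison with an integral.

(a) Here $r(n)\asymp n^{1-\rho}\log^{-\alpha}n$. Apply Lemma 6(i) with $L=\lfloor k^{\rho'}\rfloor$.

(b) Here $r(k)\asymp e^{-u}\log^{1-\alpha}k$. Let $z$ solve $z+z^\alpha=u-(1-\alpha)\log\log k$. Lemma 6(i), with $L=\lfloor e^z\rfloor$, gives $\Phi(k)\asymp e^{-z^\alpha}/(k\log^{1-\alpha}k)$. Since $u-z=O(u^\alpha)$, we have $z^\alpha=u^\alpha+O(u^{2\alpha-1})$, and so $z=u-u^\alpha+O(u^{2\alpha-1}+\log u)$. Taylor's formula now gives $z^\alpha=u^\alpha-\alpha u^{2\alpha-1}+O(1+u^{3\alpha-2})$.

(c) Here $r(n)\asymp n^{1-\epsilon}e^{-n^\epsilon}$. Expanding around $k/2$ gives $(k-k^*)^\epsilon-(k^*)^\epsilon=(1-\epsilon)\log k+o(1)$. Apply Lemma 6(ii) with $L=\lfloor k^*\rfloor$.

(d) Here $r(n)\asymp e^{-\alpha n}$. Apply Lemma 6(ii) with $L=\lfloor k/2\rfloor$. □

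The ratio $w(n+1)/w(n)$ is bounded in each example. Theorem 2(a) therefore turns these estimates into all five parts of Theorem 10 of [1].

## 4. Analysis on finite graphs.

PROOF OF THEOREM 2(b). *Upper bounds.* Condition on a possible event $H=H_k(x,v,e)$, and put $i=x^e$ and $j=k-i$. Every edge other than $e$ has count at most $j$. As long as the walk stays on $e$, its chance of leaving when $e$ has count $n$ is at most $Dw(j)/w(n)$. Hence
$$P(T\ge k\mid H)\le D\min\{1,w(j)r(i)\}.$$
For $T=k$ to hold, some other edge at $v$ must be crossed forever. It competes with $e$ at the first step and at every $d$th step thereafter, so
$$P(T=k\mid H)\le Dq(i,j).$$

By iterating (A2), the sum of $\prod_{g\ne e}1/w(x^g)$ over all $(x^g)_{g\ne e}$ with total $j$ is at most $B^{N-2}/w(j)$. There are $2N$ choices of $(v,e)$. Proposition 3 thus gives, for $k>t_0$,
$$P(T\ge k)\le C\Psi(k),\qquad P(T=k)\le C\Phi(k),\qquad C=\frac{2NDB^{N-2}}{\mu(s_0)}.$$

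*Lower bounds.* Choose distinct edges $e,f$ with a common vertex $v$, and take them nonparallel if $d=2$. Fix a path from $v_0$ to $v$. Let $y$ be the counts at its end, and put $t_1=\sum_gy^g$.

Suppose that $k\equiv t_1\pmod d$, and let $i+j=k$ with $i,j>t_1$ and $j\equiv y^f\pmod d$. Extend the path by crossing $f$ until its count is $j$, and then crossing $e$ until time $k$. This realizes an event $H_j$ of the form in Proposition 3, with last edge $e$ and
$$x^f=j,\qquad x^e\le i,\qquad x^g=y^g\quad(g\ne e,f).$$
If $d=2$, the final vertex is $v$. The events $H_j$ are disjoint, and Proposition 3 gives $P(H_j)\ge c/w(j)$.

Given $H_j$, the walk stays on $e$ forever with probability at most $q(j,x^e)\le q(j,i)$. Thus
$$P(T\ge k\mid H_j)\ge p(i,j).$$
The edges other than $e,f$ have total weight at most $K':=\sum_gw(y^g)$. Consider the event that only $f$ is crossed from now on. Applying $1+z+z'\le(1+z)(1+z')$ at each step gives
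$$P(T=k\mid H_j)\ge q(x^e,j)\prod_{n\ge j}\Big(1+\frac{K'}{w(n)}\Big)^{-1}\ge e^{-K'r(0)}q(i,j).$$

Summing over $j$ and using Lemma 4 and (4), we obtain both lower bounds along $k\equiv t_1\pmod d$. For the remaining $k$,
$$P(T\ge k)\ge P(T\ge k+1)\ge c\Psi(k+1)\ge c'\Psi(k),$$
where the last step compares the terms $(i,j+1)$ and $(i,j)$. □

PROOF OF THEOREM 2(c). The sum in (A2) is at most $2r(0)/w(\lceil k/2\rceil)$, so (A2) holds whenever $w(2n)\asymp w(n)$. The estimate of $\Phi$ is Theorem 7(a).

In $\Psi(k)$, the terms with $j>k/2$ contribute $O(k^{1-\rho})$. For $j\le k/2$, we have $r(i)\asymp k^{1-\rho}$. Splitting the sum at $j=k^{\rho'}$ gives
$$\Psi(k)\asymp\sum_{1\le j\le k/2}\min\{k^{1-\rho},j^{-\rho}\}\asymp k^{1-\rho+\rho'}=k^{-(\rho-1)^2/\rho}.$$
By part (b), this is the order of $P(T>k)$. Hence $E(T)=\infty$ exactly when $(\rho-1)^2\le\rho$, that is, when $\rho\le(3+\sqrt5)/2$. □

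REMARK. The weights $n^\rho\log^\alpha n$ also satisfy (A2). By Theorems 2(b) and 7(a), they have the same critical value of $\rho$ on every finite graph. At that value, $\Phi(k)\asymp k^{-2}\log^{-\alpha}k$, so $E(T)$ is finite if $\alpha>1$. This endpoint should therefore be counted among the finite cases in Corollaries 11 and 24 of [1].
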